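# The Gibbs–non-Gibbs transition for diffusing continuous spins is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Külske and Redig showed that a low-temperature double-well ferromagnet on $\mathbb Z^d$, evolved by independent Ornstein–Uhlenbeck processes, is Gibbs at small times and non-Gibbs at large times. They conjectured that there is a single transition time. We prove this for all parameters, all external fields, all tempered initial Gibbs states and all $C^2$ Ellis–Monroe–Newman potentials. For their potential and for $\varphi^4$ we also prove, in every dimension $d\ge2$, that the measure is still Gibbs at the transition time. For this we prove continuity of the equilibrium phase transition of both models, including in dimension two.

## 1. Introduction

### The model

Fix $d\ge2$, $q>0$ and $\rho_\infty>0$. Call $V:\mathbb R\to\mathbb R$ *admissible* if it is even and $C^1$, tends to $+\infty$, and $V'$ is convex on $[0,\infty)$. This is the class of [EMN]. The main examples are

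$$\text{(KR)}\quad V(u)=\frac{u^2}{2\rho^2}-\log\cosh\frac u{\rho^2},\qquad\qquad(\varphi^4)\quad V(u)=\lambda u^4+\lambda'u^2,$$

with $\rho,\lambda>0$ and $\lambda'\in\mathbb R$. Let $\mu$ be a Gibbs measure for the nearest-neighbour Hamiltonian

$$\frac q2\sum_{\{x,y\}:\,x\sim y}(\sigma_x-\sigma_y)^2+\sum_xV(\sigma_x)-qh\sum_x\sigma_x .$$

We assume that $\mu$ is *tempered*: $\sup_x\mu(|\sigma_x|)<\infty$. The evolved measure $\mu_t$ is the law of

$$\eta_x=e^{-t/2}\sigma_x+\rho_\infty\sqrt{1-e^{-t}}\,Z_x,$$

where the $Z_x$ are independent standard Gaussians.

As in [KR], a configuration $\xi$ is *good* if, for every site $x$, every $A<\infty$ and every bounded continuous $f$,

$$\sup_{\Lambda\supset\Gamma}\ \sup_{\|\omega\|_\infty,\|\omega'\|_\infty\le A}\Big|\mu_t\big(f(\eta_x)\mid\xi_{\Gamma\setminus x}\omega_{\Lambda\setminus\Gamma}\big)-\mu_t\big(f(\eta_x)\mid\xi_{\Gamma\setminus x}\omega'_{\Lambda\setminus\Gamma}\big)\Big|\to0\tag{1}$$

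as $\Gamma\uparrow\mathbb Z^d$. Here $\Gamma$ and $\Lambda$ are finite. The measure $\mu_t$ is *Gibbs* if every configuration is good.

### Previous results

Külske and Redig [KR, Theorem 1.3] treat the plus state of the potential (KR). Their theorem states:

- If $q^{-1}>2d(1-\rho^2)$, then $\mu_t$ is always Gibbs.
- If $q^{-1}<\beta_d^{-1}-2d\rho^2$, where $\beta_d$ is the critical inverse temperature of the Ising model, then there are $t_0,t_1$ such that $\mu_t$ is Gibbs for $t\le t_0$ and non-Gibbs for $t\ge t_1$.

They conjecture that the transition in time is sharp. To my knowledge, the intermediate times and the intermediate parameters have remained open.

Other lattice results concern short times, high temperatures, or loss of the Gibbs property on some time interval [EFHR, DR, RRR, ER]. Sharp transitions are known for mean-field models [KL, HRZ] and for the continuum Widom–Rowlinson model [JK]. For recent work on trees see [BKS].

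Continuity of the equilibrium transition is known in $d\ge3$ for reflection positive Ising models [ADS] and for $\varphi^4$ [GPPS]; see also the summary in [EHL]. These proofs use the infrared bound, which does not exclude long-range order for our models in $d=2$.

### New results

Put

$$V_a(u)=V(u)+\tfrac a2u^2,\qquad a(t)=\frac1{\rho_\infty^2(e^t-1)}.$$

Say that $V_a$ *has coexistence* if it admits more than one tempered Gibbs measure in zero field. Let $a_c$ be the supremum of such $a\ge0$, with $\sup\emptyset=0$, and set

$$t_c=\log\Big(1+\frac1{\rho_\infty^2a_c}\Big).$$

This time depends on neither $h$ nor $\mu$.

**Theorem 1.** Let $V\in C^2$ be admissible, let $h\in\mathbb R$, let $\mu$ be any tempered Gibbs measure, and let $t>0$.

1. If $V_{a(t)}$ has no coexistence, then $\mu_t$ is Gibbs. The convergence (1) holds in total variation, uniformly in $\xi$, $h$ and $\mu$.
2. If $V_{a(t)}$ has coexistence, then the constant configuration $-2qh\rho_\infty^2\sinh(t/2)$ is not good.
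3. We have $t_c\in(0,\infty]$. The measure $\mu_t$ is Gibbs for $t<t_c$ and non-Gibbs for $t>t_c$.

**Theorem 2.** Let $V$ be (KR) or $(\varphi^4)$, and let $d\ge2$. Then $V_{a_c}$ has no coexistence. Consequently

$$\mu_t\text{ is Gibbs}\iff t\le t_c,$$

and $t_c<\infty$ if and only if $V$ itself has coexistence.

**Proposition 3.** For (KR) and $t<t_c$, the convergence (1) is exponential in the distance from $x$ to $\Gamma^c$. Moreover

$$\rho^{-2}\big(\sqrt{q/\beta_d}-1\big)-2dq\ \le\ a_c\ \le\ \Big(\sqrt{d^2q^2+2dq\rho^{-4}}-dq-\rho^{-2}\Big)_+ .$$

For other admissible potentials, Theorem 1 reduces the single time $t=t_c$ to an equilibrium question, which we do not decide.

Theorem 1 combines the two-layer method of [EFHR, KR] with the Ding–Song–Sun inequality. That inequality was used in a related way for log-Sobolev inequalities in [BD]. Theorem 2 is proved in Sections 4 and 5.

## 2. Preliminaries

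Let $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. For a finite set $\Lambda$, admissible potentials $(V_x)$ and a field $g\in\mathbb R^\Lambda$, consider the density proportional to

$$\exp\Big(\tfrac q2(\sigma,\Delta_\Lambda\sigma)-\sum_xV_x(\sigma_x)+(g,\sigma)\Big),$$

where $\Delta_\Lambda$ is the Dirichlet Laplacian. Write $\langle\cdot\rangle$ for expectation, $\langle\cdot\,;\cdot\rangle$ for covariance, and $m_x(g)=m_x^\Lambda(g)=\langle\sigma_x\rangle$. A boundary condition $\zeta$ acts as the field $b^\zeta_x=q\sum_{y\sim x,\,y\notin\Lambda}\zeta_y$. We write $b$ for this field when $\zeta\equiv1$.

We use the following known inequalities.

- **FKG.** Decreasing the functions $V_x'-g_x$ pointwise increases the measure stochastically.
- **GKS** [G]. Let $g\ge0$. Products of single-site functions, each even or odd and each nonnegative and nondecreasing on $[0,\infty)$, have nonnegative means and covariances. Their means therefore increase with $g$ and $\Lambda$, and decrease with $a$.
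- **Ginibre** [G, L]. Let $\sigma,\sigma'$ be independent, with the same potentials and with fields $g\ge g'\ge0$. Every monomial in the variables $\sigma_x\pm\sigma'_x$ has nonnegative mean.
- **GHS** [EMN]. For $g\ge0$, all second partial derivatives of $m_x(g)$ are nonpositive.
- **DSS.** For arbitrary $g$ and $f\ge0$, we have $m_x(g+f)-m_x(g-f)\le2m_x(f)$.

The last inequality is due to [DSS] for Ising spins. It was extended to $C^3$ admissible potentials in [ABBD, Theorem 1.1] and to all admissible potentials in [Ho, Theorem 1.3].

The laws of $\sigma_x$ in fields $g$ and $g'$ both lie stochastically between its laws in the fields $g\wedge g'$ and $g\vee g'$. By DSS, their Wasserstein distance satisfies

$$W_1\le2m_x(|g-g'|).\tag{2}$$

Choose $u_0>0$ with $\kappa:=V'(u_0)/u_0>0$. Define an even function $U$ by $U'(u)=\max(V'(u),\kappa u)$ for $u\ge0$. Then $U$ is admissible, $U'(u)-\kappa u$ is nondecreasing, and $U'=V'$ outside $[-u_0,u_0]$. In particular $U-V$ is bounded and $|U'-V'|\le C_0$. Put $U_a=U+au^2/2$. Let $K=(\kappa-q\Delta)^{-1}$, a positive, exponentially decaying kernel.

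**Lemma 4.** Let $a_x\ge0$.

(a) With potentials $U_{a_x}$, the measures in fields $g,g'$ can be coupled so that $E|\sigma_x-\sigma'_x|\le(K|g-g'|)_x$ for all $x$.

(b) If each potential is $U_{a_x}$ or $V_{a_x}$, then $\|\sigma_x\|_{L^p}\le C\sqrt p+2(K|g|)_x$ for $p\ge1$.

*Proof.* (a) If $g\le g'$, take a monotone coupling. Integration by parts gives $-q(\Delta_\Lambda m)_x+\langle U_{a_x}'(\sigma_x)\rangle=g_x$. Subtracting the two identities gives

$$(\kappa-q\Delta_\Lambda)(m(g')-m(g))\le g'-g.$$

The inverse of this matrix has entries between $0$ and those of $K$. For general $g,g'$, couple both measures to the one in field $g\vee g'$.

(b) If all potentials are $U_{a_x}$, then $|m(g)|\le K|g|$ by (a), and the Brascamp–Lieb inequality [BL] bounds the centred moments. By FKG, the general system lies between two such systems with fields $g\pm C_0$. ∎

**Lemma 5.** If $\zeta$ is random and $E|\zeta_y|\le A$ for all $y$, then $E\,m_x(b^{|\zeta|})\le(1+A)\,m_x(b)$.

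*Proof.* By FKG and GHS,

$$m_x(b^{|\zeta|})\le m_x(b+b^{|\zeta|})\le m_x(b)+\nabla m_x(b)\cdot b^{|\zeta|}.$$

The same inequalities give $\nabla m_x(b)\ge0$ and $\nabla m_x(b)\cdot b\le m_x(b)$. ∎

Now let every potential be $V_a$. Conditioning on the spins outside $\Lambda$ and using Lemmas 4 and 5, we get

$$m_x^{\Lambda'}(b)\le C\,m_x^\Lambda(b)\qquad(x\in\Lambda\subset\Lambda'),\tag{3}$$

where each volume carries its own boundary field. Define $\theta_n(a)=m_0^{\Lambda_n}(b)$.

For a constant field $H\ge0$, GKS and Lemma 4 show that the measures converge as $\Lambda\uparrow\mathbb Z^d$, with all moments. The limit $\langle\cdot\rangle_{a,H}$ is a Gibbs measure invariant under all lattice symmetries. Put $M(a,H)=\langle\sigma_0\rangle_{a,H}$.

**Lemma 6.** The following are equivalent:

(i) $V_a$ has no coexistence;

(ii) $\theta_n(a)\to0$;

(iii) $M(a,H)\to0$ as $H\downarrow0$.

If they fail, then $\inf_n\theta_n(a)>0$. They hold for $a>a_c$ and fail for $0\le a<a_c$. If $V\in C^2$, then $a_c<\infty$.

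*Proof.* By (3), either $\theta_n\to0$ or $\inf\theta_n>0$.

(ii)⇒(i). Draw boundary conditions $\zeta,\zeta'$ for $\Lambda_n$ from two tempered Gibbs measures. Both conditional laws lie between those with fields $\pm b^{|\zeta|+|\zeta'|}$. By Lemma 5 and (3), they can be coupled with $E|\sigma_x-\sigma'_x|\le C\theta_{n-|x|_\infty}\to0$.

(i)⇒(iii). Every limit point of $\langle\cdot\rangle_{a,H}$ as $H\downarrow0$ is a tempered zero-field Gibbs measure. By uniqueness it is spin-flip symmetric.

(iii)⇒(ii). Suppose $\inf\theta_n>0$. By (3), $m_x^{\Lambda_n}(b)\ge c>0$ for all $n$ and all $x\in\Lambda_n$. The log-partition function $F(g)$ in $\Lambda_n$ is convex, and $F(b)\ge F(0)$. So for $0<H\le1$,

$$cH|\Lambda_n|\le F(b+H)-F(b)\le[F(b+H)-F(H)]+[F(H)-F(0)]\le Cn^{d-1}+H|\Lambda_n|M(a,H).$$

Hence $M(a,H)\ge c$.

Finally, $\theta_n(a)$ decreases in $a$ by GKS. If $a>-V''(0)$, then $V_a$ is uniformly convex, and the proof of Lemma 4(a) gives $\theta_n(a)\to0$. ∎

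## 3. Proof of Theorem 1

Part 3 follows from parts 1 and 2 and Lemma 6. Write $a=a(t)$ and multiply $\eta$ by $e^{t/2}$, so that $\eta=\sigma+Z/\sqrt a$. For a finite set $W$, the law of $\sigma$ given $\eta_W$ is

$$P_{W,\eta}(d\sigma)\propto\exp\Big(-\frac a2\sum_{y\in W}(\sigma_y-\eta_y)^2\Big)\,\mu(d\sigma).$$

This is a tempered Gibbs measure with potential $V_a$ on $W$, potential $V$ elsewhere, and field $g=qh+a\eta1_W$. Apply Lemma 4(b) in $\Lambda_N$ and let $N\to\infty$. The contribution of the boundary field vanishes, and we obtain

$$\sup_yP_{W,\eta}(|\sigma_y|)\le C(1+\|g\|_\infty).\tag{4}$$

If $0\notin W$, the conditional law of $\eta_0$ given $\eta_W$ is the law of $\sigma_0+Z_0/\sqrt a$ under $P_{W,\eta}$.

### Part 1

By translating $\mu$, we may take $x=0$. Let $n\ge2$ and $\Lambda_n\setminus0\subset W\not\ni0$. Suppose that $\eta,\eta'\in\mathbb R^W$ agree on $\Lambda_n\setminus0$ and that $\|\eta-\eta'\|_\infty\le A$. We prove

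$$\big\|\mu_t(\eta_0\in\cdot\mid\eta_W)-\mu_t(\eta_0\in\cdot\mid\eta'_W)\big\|_{TV}\le C(1+A)\,\theta_{n-1}(a),\tag{5}$$

with $C$ depending only on $d,q,V,a$. Together with Lemma 6, this gives part 1.

Because of the Gaussian convolution, the left side is at most $CW_1$, where $W_1$ is the distance between the two laws of $\sigma_0$. Take $\Lambda_N\supset W$ with $N>n$, and draw boundary conditions $\zeta,\zeta'$ independently from $P_{W,\eta}$ and $P_{W,\eta'}$. By (2),

$$W_1\le2E\,m_0^{\Lambda_N}(f),\qquad f=a|\eta-\eta'|1_W+b^{|\zeta-\zeta'|}.$$

The field $f$ vanishes on $\Lambda_n$. In the system with field $f$, condition on the spins outside $\Lambda_n$. By Lemma 4, the spins adjacent to $\Lambda_n$ have first absolute moments, averaged over $\zeta,\zeta'$, at most $C(1+A)+o(1)$ as $N\to\infty$. Lemma 5 gives $W_1\le C(1+A)\tilde\theta_n$. Here $\tilde\theta_n$ is defined like $\theta_n$, but with potential $V$ at the origin.

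In this last system, the density of $\sigma_0$ is an even function times $e^{F(u)}$. Here $F(u)$ is the log-partition function on $\Lambda_n\setminus0$ in the field $b+qu\chi$, where $b$ is the boundary field of $\Lambda_n$ and $\chi$ is the indicator of the neighbours of $0$. By DSS, GKS and (3),

$$\frac d{du}[F(u)-F(-u)]=q\sum_{y\sim0}[m_y(qu\chi+b)-m_y(qu\chi-b)]\le2q\sum_{y\sim0}m_y(b)\le C\theta_{n-1}.$$

Therefore

$$\tilde\theta_n=\Big\langle|\sigma_0|\tanh\frac{F(|\sigma_0|)-F(-|\sigma_0|)}2\Big\rangle\le C\theta_{n-1}\langle\sigma_0^2\rangle\le C'\theta_{n-1}.$$

This proves (5).

### Part 2

Now $\inf\theta_n>0$. After rescaling, the proposed configuration is $\eta^*\equiv-qh/a$. Put $B=C_0+2dq$. For $N>n$, let $\eta^\pm$ equal $\eta^*$ on $\Lambda_{n-1}$ and $\eta^*\pm B/a$ on $D=\Lambda_N\setminus\Lambda_{n-1}$. Write $P^\pm=P_{\Lambda_N,\eta^\pm}$.

Given the spins $\zeta$ outside $\Lambda_N$, the measure $P^+$ has potential $V_a$ and field $B1_D+b^\zeta$. By FKG it dominates the system with potential $V_a$ on $\Lambda_n$, potential $U_a$ on $\Lambda_N\setminus\Lambda_n$, and field $2dq1_D+b^\zeta$.

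This comparison system is the all-$U_a$ system reweighted by $\exp\sum_{x\in\Lambda_n}(U-V)(\sigma_x)$. The weight is Lipschitz and bounded away from $0$ and $\infty$. By Lemma 4(a), deleting $b^\zeta$ changes $\langle\tanh\sigma_0\rangle$ by at most $C_n\sum_{x\in\Lambda_n}(Kb^{|\zeta|})_x$. By (4), the mean of this error tends to $0$ as $N\to\infty$.

Once $b^\zeta$ is deleted, GKS bounds $\langle\tanh\sigma_0\rangle$ below by its value in $\Lambda_n$ with field $b$. There the density of $\sigma_0$ at $u\ge0$ is at least its density at $-u$. Hence, for every $L>0$,

$$\theta_n\le\frac L{\tanh L}\langle\tanh\sigma_0\rangle+\frac{\langle\sigma_0^2\rangle}L .$$

Taking $L$ large gives $\langle\tanh\sigma_0\rangle\ge2c>0$, uniformly in $n$. The same argument with reversed signs applies to $P^-$. So we can choose $N=N(n)$ with

$$P^+(\tanh\sigma_0)\ge c,\qquad P^-(\tanh\sigma_0)\le-c.$$

By (4), the laws of $\sigma_0$ under $P_{\Lambda_N\setminus0,\eta^\pm}$ converge along a subsequence of $n$, to limits $\nu^\pm$. The laws under $P^\pm$ are obtained from them by reweighting with the fixed bounded function $e^{-a(u-\eta^*)^2/2}$. Hence $\nu^+\ne\nu^-$. Gaussian convolution is injective, so (1) fails at $\eta^*$. ∎

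## 4. Proof of Theorem 2

From now on $V$ is (KR) or $(\varphi^4)$. Constants are uniform in $a\in[a_c,a_c+1]$ and $H\in(0,1]$. The following estimate is proved in Section 5.

**Proposition 7.** There is $\gamma\in(0,1]$ such that $\langle\sigma_0^2\rangle_{a,H}-\langle\sigma_0^2\rangle_{a,0}\le CH^\gamma$.

The plan is as follows. If the magnetisation were positive at $a_c$, the two-point function at $a_c+\delta$ would be almost constant up to distance $\delta^{-c}$ (Lemma 8). Reflection positivity would extend this plateau to distance $\delta^{-3}$ (Lemma 10). A differential inequality forbids this (Lemma 9).

Write

$$G_a(x)=\langle\sigma_0\sigma_x\rangle_{a,0},\qquad T(x)=\langle\sigma_0;\sigma_x\rangle_{a,H}\ge0,\qquad M=M(a,H).$$

Comparison with a single site, Lemma 4 and GHS give

$$cH\le M\le C,\qquad\sum_xT(x)\le M/H.\tag{6}$$

Since $G_a\le M^2+T$, it follows that

$$\limsup_{|x|\to\infty}G_a(x)\le M(a,0+)^2.\tag{7}$$

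In finite volume, GHS gives

$$-\partial_am_0=\tfrac12\sum_z\langle\sigma_0;\sigma_z^2\rangle\le\sum_zm_z\langle\sigma_0;\sigma_z\rangle\le C\partial_Hm_0.$$

Thus

$$M(a+\delta,H+C\delta)\ge M(a,H)\qquad\text{if }H+C\delta\le1.\tag{8}$$

Let $\Phi(s)=sV_a'(s)+2dqs^2$. This function is even and satisfies $|\Phi'(s)|\le C|s|(1+s^2)$. Integration by parts in $\sigma_u$ gives, for $j=0,1,2$,

$$q\sum_{v\sim u}\langle\sigma_0^j\sigma_u\sigma_v\rangle=\big\langle\sigma_0^j\,(\Phi(\sigma_u)-H\sigma_u)\big\rangle-(1+j1_{u=0})\langle\sigma_0^j\rangle.\tag{9}$$

**Lemma 8.** $G_a(x)\ge M(a,H)^2-C(1+|x|)^{1/2}H^{\gamma/4}$.

*Proof.* Write $\mathcal D[F]=\langle F\rangle_{a,H}-\langle F\rangle_{a,0}$.

The absolute values $r_x=|\sigma_x|$ increase stochastically with $H$. Indeed, their finite-volume density is a product of single-site factors times an Ising partition function with couplings $qr_xr_y$ and fields $Hr_x$. By Griffiths' inequalities, the logarithm of this partition function has nonnegative mixed derivatives in $(r,H)$. So Holley's criterion applies.

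In a monotone coupling $r\ge r'$ of the fields $H$ and $0$, Proposition 7 gives $E(r_x-r'_x)^2\le E(r_x^2-r_x'^2)\le CH^\gamma$. By GKS, (9) with $j=2$, and Cauchy–Schwarz, for $u\sim v$,

$$q\,\mathcal D[\sigma_0^2\sigma_u\sigma_v]\le\mathcal D[\sigma_0^2\Phi(\sigma_u)]\le CH^{\gamma/2}.$$

Let $G^H=M^2+T\ge M^2$. As in [L], apply Ginibre's inequality to $(\sigma_0\sigma_u-\sigma'_0\sigma'_u)(\sigma_0\sigma_v+\sigma'_0\sigma'_v)$, and to the same expression with $u,v$ exchanged. This gives

$$|G_a(u)G^H(v)-G^H(u)G_a(v)|\le\mathcal D[\sigma_0^2\sigma_u\sigma_v].$$

So the ratio $G_a/G^H$ changes by at most $CH^{\gamma/2}/M^4$ across an edge. At the origin it is at least $1-CH^\gamma/M^2$. Hence $G_a(x)\ge M^2-\varepsilon/M^2$, where $\varepsilon=C(1+|x|)H^{\gamma/2}$. Since also $G_a\ge0$, we get $G_a(x)\ge M^2-\sqrt\varepsilon$. ∎

Identify $\mathbb Z^2$ with a coordinate plane of $\mathbb Z^d$. Let $S_a(\ell)$ be the average of $G_a$ over $[-\ell,\ell]^2$. The next argument is related to the surface tension bound of Lebowitz and Pfister [LP].

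**Lemma 9.** If $a_c+4\ell^{-1/2}\le a\le a_c+1$, then $S_a(\ell)\le C\ell^{-1/5}$.

*Proof.* Put $H=\ell^{-4/\gamma}$ and $a'=a-\ell^{-1/2}$. We first work in the state $\langle\cdot\rangle_{s,H}$ with $s\in[a',a]$. Ginibre's inequality for $(\sigma_0-\sigma'_0)(\sigma_u-\sigma'_u)(\sigma_v+\sigma'_v)$, and for the same expression with $u,v$ exchanged, gives

$$M\,|T(u)-T(v)|\le\langle\sigma_0;\sigma_u\sigma_v\rangle.$$

For $u\sim v$, the right side is at most $q^{-1}\langle\sigma_0;\Phi(\sigma_u)\rangle$, by GKS and (9) with $j=0,1$.

For $R\ge1$, the function $CR^2y^2-\Phi(|y|\wedge R)$ increases with $|y|$. Apply GKS to it, and bound the contribution of $|\sigma_u|>R$ by Lemma 4. For every $p$ we obtain

$$M\,|T(u)-T(v)|\le CR^2\langle\sigma_0;\sigma_u^2\rangle+C_pR^{-p}.\tag{10}$$

Let $L=\lceil\ell/H\rceil$ and $D=[-L,L]\times[-\ell,\ell]$. By (6), every row of $D$ contains a point where $T\le C/\ell$. By GKS, the average of $T$ over $[-\ell,\ell]^2$ is at least

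$$X:=\big(S_a(\ell)-M(a',H)^2\big)_+.$$

So the sum of $|T(u)-T(v)|$ over the horizontal edges of $D$ is at least $\ell X-C$.

Sum (10) over these edges, with $R=\ell^{1/8}$. Fix $p$ so large that $|D|R^{-p}\le CH\le C'M$. Then

$$\frac1M\sum_{u\in D}\langle\sigma_0;\sigma_u^2\rangle\ge c\,\ell^{-1/4}(\ell X-C).$$

In finite volume, $-\partial_s\log m_0=(2m_0)^{-1}\sum_u\langle\sigma_0;\sigma_u^2\rangle$, and all terms are nonnegative. Keep only $u\in D$, integrate over $s\in[a',a]$, and pass to infinite volume. With (6), this yields

$$C\log(2\ell)\ge\log\frac{M(a',H)}{M(a,H)}\ge c\,\ell^{-3/4}(\ell X-C).$$

Hence $X\le C\ell^{-1/5}$. Lemma 8 now gives

$$S_{a-\ell^{-1/2}}(2\ell)\ge S_a(\ell)-C\ell^{-1/5}.$$

Iterate this at the scales $2^k\ell$. The errors sum to $O(\ell^{-1/5})$. The parameter decreases in total by $\ell^{-1/2}/(1-2^{-1/2})<4\ell^{-1/2}$, so it stays above some $a_\infty>a_c$. By GKS,

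$$S_a(\ell)\le S_{a_\infty}(2^k\ell)+C\ell^{-1/5}\quad\text{for all }k.$$

The first term on the right tends to $0$ by (7) and Lemma 6. ∎

For $a>a_c$, let $\nu_a$ be the spectral measure of $G_a$ restricted to $\mathbb Z^2$. It lives on the torus $[-\pi,\pi]^2$ and has mass $G_a(0)\le C$.

**Lemma 10.** For $0<r'<r<R\le1$,

$$\nu_a(r'<|p|_\infty<r)\le C\,\frac{\log(r/r')}{\log(R/r)}\,\Big(\nu_a(r\le|p|_1\le R)+R^2\Big).$$

*Proof.* By uniqueness, $T\to G_a$ pointwise as $H\downarrow0$, so the spectral measures converge weakly. It therefore suffices to prove the bound for the measure $f(p)\,dp/(2\pi)^2$, where $f(p)=\sum_{x\in\mathbb Z^2}T(x)e^{ip\cdot x}\ge0$. We use the spectral monotonicity argument of [AD, Section 5].

Let $(u,v)$ be $(e_1,e_2)$ or $(e_1-e_2,\,e_1+e_2)$. Nearest-neighbour ferromagnets in symmetric volumes are reflection positive for coordinate hyperplanes through sites or edge midpoints, and for diagonal hyperplanes through sites. This property passes to $\langle\cdot\rangle_{a,H}$. It applies to the reflections $nu+jv\mapsto(-n-\epsilon)u+jv$ with $\epsilon\in\{0,1\}$.

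Fix an angle $s'$ and put $c_n=\sum_jT(nu+jv)e^{ijs'}$. Apply reflection positivity to the finite sums

$$\sum_{n\ge0}\ \sum_{0\le j<N}z_ne^{ijs'}(\sigma_{nu+jv}-M),$$

divide by $N$, and let $N\to\infty$. This shows that the matrices $(c_{n+n'})$ and $(c_{n+n'+1})$ are positive semidefinite. Also $c_n\to0$. By the Stieltjes moment theorem, $c_n=\int y^{|n|}\varrho(dy)$ for a positive measure $\varrho$ on $[0,1)$. Thus

$$\sum_nc_ne^{ins}=\int\frac{1-y^2}{(1-y)^2+2y(1-\cos s)}\,\varrho(dy).$$

This expression is nonincreasing in $s\in[0,\pi]$, and its product with $1-\cos s$ is nondecreasing.

For the coordinate basis we conclude that $f$ is nonincreasing in each $|p_i|$, and that

$$f(p)\le f(|p|_\infty,0),\qquad s_1^2f(s_1,0)\le Cs_2^2f(s_2,0)\quad(0<s_1\le s_2\le1).$$

Since $\int f\le C$, we also get $f(p)\le C$ when $|p_1|,|p_2|\in[1,\pi]$.

For the diagonal basis, the sum equals $\frac12[f(p)+f(p+(\pi,\pi))]$, with $s=p_1-p_2$ and $s'=p_1+p_2$. For $p_1,p_2\ge0$, compare $p$ with $(p_1+p_2,0)$. Together with symmetry, this gives

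$$f(p)\ge f(|p|_1,0)-C\qquad(|p|_1\le1).$$

Put $w=r^2f(r,0)$. Then $\{r'<|p|_\infty<r\}$ has mass at most $Cw\log(r/r')$, while $\{r\le|p|_1\le R\}$ has mass at least $cw\log(R/r)-CR^2$. ∎

**Conclusion of the proof.** Suppose $m:=M(a_c,0+)>0$. Let $a=a_c+\delta$, with $\delta\downarrow0$. By (8), Lemma 8 and GKS,

$$m^2-C(1+|x|)^{1/2}\delta^{\gamma/4}\le G_a(x)\le G_{a_c}(x).\tag{11}$$

Let $\psi_\ell$ be the law of the difference of two independent uniform points of $\{1,\dots,\ell\}^2$, and put

$$F(\ell)=\sum_x\psi_\ell(x)G_a(x)=\int\hat\psi_\ell\,d\nu_a.$$

We have $\psi_\ell\le\ell^{-2}$, $0\le\hat\psi_\ell\le1$, and

$$1-C\ell^2|p|^2\le\hat\psi_\ell(p)\le C(\ell|p|)^{-2}.$$

By (7) and (11), $F(\lceil\delta^{-\beta}\rceil)\to m^2$ for every $\beta\in(0,\gamma/2)$. Use this with exponents slightly below and slightly above $\beta$. The bounds on $\hat\psi_\ell$ then give

$$\nu_a(|p|\le\delta^\beta)\to m^2\qquad(0<\beta<\gamma/2),$$

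for any norm, and also with strict inequality.

Apply Lemma 10 with $R=\delta^{\gamma/8}$, $r=\delta^{\gamma/4}$ and $r'=\delta^4$. The ratio of logarithms is constant, so the right side tends to $0$. Therefore $\nu_a(|p|_\infty\le\delta^4)\to m^2$.

For $\ell=\lceil\delta^{-3}\rceil$ this gives $F(\ell)\ge m^2-o(1)$. But $\delta\ge4\ell^{-1/2}$ for small $\delta$, so Lemma 9 gives $F(\ell)\le9S_a(\ell)\to0$. This is a contradiction.

Hence $m=0$, and $V_{a_c}$ has no coexistence by Lemma 6. The set of $a\ge0$ with coexistence is therefore $[0,a_c)$. The remaining assertions follow from Theorem 1. ∎

## 5. Proof of Proposition 7

### A random current inequality

Consider a finite ferromagnetic Ising model with spins $\tau$, couplings $J_e$ and uniform field $k>0$. Represent the field by edges of strength $k$ to a ghost vertex. A current $\mathbf n$ assigns a nonnegative integer to each edge and has weight $\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$. Its sources are the non-ghost vertices of odd degree.

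Let $Q^A$ be the product weight on pairs $(\mathbf n_1,\mathbf n_2)$ with source sets $A$ and $\emptyset$. Normalise all these measures by the constant that makes $Q^\emptyset$ a probability measure. Then $Q^A$ has mass $\langle\tau_A\rangle$.

Clusters $\mathcal C_x$ are formed by the non-ghost edges on which $\mathbf n_1+\mathbf n_2>0$. A cluster is *anchored* if it sends positive current to the ghost. The switching lemma [A] gives

$$Q^{A\triangle\{x\}}(\mathcal C_x\text{ is anchored})=\langle\tau_A\rangle\langle\tau_x\rangle.\tag{12}$$

For $u\ne v$, let $E_{uv}$ be the event that $\mathcal C_u$ and $\mathcal C_v$ are distinct and both anchored.

**Lemma 11.** $k\,\partial_k\langle\tau_u\tau_v\rangle\le2\big(\langle\tau_u\rangle\langle\tau_v\rangle\big)^{1/2}\,Q^\emptyset(E_{uv})^{1/4}$.

*Proof.* By (12),

$$\langle\tau_x;\tau_u\tau_v\rangle=Q^{\{u,v\}\triangle\{x\}}(\mathcal C_x\text{ is not anchored}).$$

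On this event, parity forces $\mathcal C_x$ to contain exactly one of $u,v$, and forces the cluster of the other to be anchored. Add one unit of $\mathbf n_1$ between $x$ and the ghost. This multiplies the weight by $k$ and produces a configuration in $E_{uv}$ with sources $\{u,v\}$.

In the new configuration, $x$ is the only vertex with ghost current in one of $\mathcal C_u,\mathcal C_v$. So each configuration arises at most twice. Summing over $x$,

$$k\,\partial_k\langle\tau_u\tau_v\rangle\le2Q^{\{u,v\}}(E_{uv}).$$

Given $\mathcal C_u=S$, the weights factorise over $S$ and its complement. Applying (12) in the complement, we get

$$Q^{\{u,v\}}(E_{uv})=\sum_{S\not\ni v}Q^{\{u\}}(\mathcal C_u=S)\langle\tau_v\rangle_{S^c},\qquad Q^{\{u\}}(E_{uv})=\sum_{S\not\ni v}Q^{\{u\}}(\mathcal C_u=S)\langle\tau_v\rangle_{S^c}^2 .$$

By Cauchy–Schwarz, $Q^{\{u,v\}}(E_{uv})^2\le\langle\tau_u\rangle\,Q^{\{u\}}(E_{uv})$.

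In the same way, $Q^{\{u\}}(E_{uv})$ and $Q^\emptyset(E_{uv})$ are the sums of $\langle\tau_u\rangle_{S^c}$ and $\langle\tau_u\rangle_{S^c}^2$ over $S\not\ni u$, against the weights $Q^\emptyset(\mathcal C_v=S,\text{ anchored})$. These weights sum to at most $\langle\tau_v\rangle^2$, by (12). Hence $Q^{\{u\}}(E_{uv})^2\le\langle\tau_v\rangle^2Q^\emptyset(E_{uv})$. Combining the three bounds proves the lemma. ∎

### A two-cluster estimate

The next lemma is a finite form of the Aizenman–Kesten–Newman argument [AKN]. Hutchcroft [Hu] applied that argument to Ising models, viewed as percolation in a random environment.

**Lemma 12.** In a finite graph, let the edges of a set $\mathcal F$ be independently open with probability $p>0$, and let all other edges be open. Mark $R$ fixed vertices. Let $Y$ count the edges of $\mathcal F$ joining two distinct clusters that both contain a marked vertex. Then, for every real $n\ge1$,

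$$p\,EY\le C\big(nR+p|\mathcal F|\,n^{-1/2}\big),$$

with an absolute constant $C$.

*Proof.* Let $\omega_e$ indicate that $e$ is open. For a cluster $S$, put

$$w(S)=\sum_ep,\qquad X(S)=\sum_e(p-\omega_e),$$

where both sums run over the edges of $\mathcal F$ touching $S$. Edges touching a marked cluster with $w<n$ contribute at most $nR$ to $pY$.

Independently colour each edge of $\mathcal F$ green with probability $p/n$. Call a cluster green if a green edge touches it. By Harris' inequality, two clusters with $w\ge n$ are both green with probability at least $(1-1/e)^2$. So it suffices to bound $p\,EY'$, where $Y'$ counts the edges of $\mathcal F$ joining distinct green clusters. We have

$$\sum_{S\text{ green}}X(S)=pY'+\sum_{e\in\mathcal F}(p-\omega_e)\,1\{e\text{ touches a green cluster}\}.$$

The indicator does not depend on $\omega_e$, so the last sum has mean zero. A cluster is green with probability at most $w/\max(n,w)$. Hence

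$$p\,EY'\le p\sum_{e\in\mathcal F}\sum_{x\in e}E\frac{|X(\mathcal C_x)|}{\max(n,w(\mathcal C_x))}.$$

Explore $\mathcal C_x$ one edge of $\mathcal F$ at a time. Then $X(\mathcal C_x)$ is the value at time $w(\mathcal C_x)/p$ of a centred random walk with step variance at most $p$. Split according to $\max(n,w)\in[2^jn,2^{j+1}n)$ and use Doob's inequality. The last expectation is at most

$$\sum_{j\ge0}\frac{2(2^{j+1}n)^{1/2}}{2^jn}\le Cn^{-1/2}.\qquad∎$$

### The potential (KR)

We use the hidden Ising spins of [KR]. Put $\alpha=\rho^{-2}+a$ and $\mathsf C=(\alpha-q\Delta)^{-1}$. Write each hyperbolic cosine as a sum over $\tau_x=\pm1$ and complete the square. Under $\langle\cdot\rangle_{a,H}$ this gives

$$\sigma=\mathsf C(\rho^{-2}\tau+H)+\text{an independent centred Gaussian field of covariance }\mathsf C.\tag{13}$$

Here $\tau$ is the free Ising state with couplings $J^a_{xy}=\rho^{-4}\mathsf C_{xy}$ and field $k=\rho^{-2}H/\alpha\le H$. The finite-volume couplings and fields increase to these values, so GKS justifies the limit.

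Fix $z\ne0$, and consider this Ising model in a box $\Lambda$. Under $Q^\emptyset$, condition on the parities of both currents on the edges $\{x,x+z\}$, and on the values of both currents on all other edges. The edges $\{x,x+z\}$ with two even parities are then independently open, with probability

$$p=\tanh^2J^a_{0z}\ge e^{-C|z|}.$$

Mark the vertices with ghost current. The mean of a sourceless current on an edge $e$ is $J_e\langle\tau_e\rangle$, so $ER\le2k|\Lambda|$. Lemma 12 with $n=k^{-2/3}$ gives

$$p\sum_xQ^\emptyset(E_{x,x+z})\le C|\Lambda|k^{1/3}.$$

Apply Lemma 11 and Hölder's inequality, integrate in $k$, divide by $|\Lambda|$, and let $\Lambda\uparrow\mathbb Z^d$. The spatial averages converge by GKS. We obtain

$$\langle\tau_0\tau_z\rangle_k-\langle\tau_0\tau_z\rangle_0\le\min\big(1,\ Ce^{C|z|}H^{1/12}\big).$$

Since $\mathsf C$ decays exponentially, (13) gives Proposition 7 for some $\gamma>0$.

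### The potential $(\varphi^4)$

Fix a box $\Lambda$ and $H\in(0,1]$. The Simon–Griffiths theorem [SG] provides the following approximation. Replace each site $x$ by a block $B_x$ of $N$ Ising spins, and put

$$\sigma_x=c_N\sum_{u\in B_x}\tau_u,\qquad c_N=c(\lambda)N^{-3/4}.$$

Spins in one block interact with a suitable common coupling $(1+o(1))/N$. Spins in adjacent blocks interact with coupling $qc_N^2$. The field is $k=Hc_N$. As $N\to\infty$, all moments of $\sigma$ converge to those of our system in $\Lambda$.

Below, $N$ is large depending on $\Lambda$ and $H$. By Lemma 4, the constants depend on neither. In particular $\langle\tau_u\rangle\le CN^{-1/4}$, and the mean total ghost current is at most $CH|\Lambda|$.

Let $A_i(x)\subset B_x$ be the set of vertices of positive $\mathbf n_i$-degree. The total $\mathbf n_i$-current on the edges touching $B_x$ has $j$-th factorial moment $\langle(\sum_eJ_e\tau_e)^j\rangle$, where the sum is over those edges. For $j=1,2$ this is at most $CN^{j/2}$. By independence of the two currents,

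$$|A_1(x)|\,|A_2(x)|/N\quad\text{is bounded in }L^2.\tag{14}$$

Relabel $\mathbf n_2$ by independent uniform permutations $\pi_x$ of the blocks. This preserves $Q^\emptyset$. Given the currents before relabelling, the clusters can be built as follows. Take the disjoint union of the traces of the two currents, and join $u\in A_1(x)$ to $v\in A_2(x)$ whenever $\pi_x(v)=u$.

Suppose $a_i=|A_i(x)|=O(\sqrt N)$. A given partial matching of fixed size $j$ is the set of joined pairs with probability

$$\frac{(N-a_1)_{a_2-j}}{(N)_{a_2}}=(1+o(1))\,N^{-j}e^{-a_1a_2/N},$$

where $(\cdot)_\cdot$ denotes a falling factorial. Independent percolation on $A_1(x)\times A_2(x)$ with $p=1/N$ has the same asymptotics. Its number of open edges is tight, and these edges form a matching with probability $1-o(1)$. So the two laws are $o(1)$ apart in total variation.

Apply Lemma 12 with $\mathcal F=\bigcup_xA_1(x)\times A_2(x)$, $p=1/N$ and $n=H^{-2/3}$, marking the vertices with ghost current. By (14), the passage to independent percolation changes $p\,EY$ by $o(1)$. Thus

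$$\frac1N\sum_x\sum_{u\ne v\in B_x}Q^\emptyset\big(E_{uv},\ u\in A_1(x),\ v\in A_2(x)\big)\le C|\Lambda|H^{1/3}.$$

On $E_{uv}$, both $u$ and $v$ lie in $A_1(x)\cup A_2(x)$. Exchanging $\mathbf n_1$ and $\mathbf n_2$ on each cluster and its ghost edges, independently with probability $1/2$, preserves $Q^\emptyset$. So dropping the two membership conditions costs at most a factor $4$.

Lemma 11 and Hölder's inequality now give

$$H\partial_H\sum_{x\in\Lambda}\langle\sigma_x^2\rangle\le Cc_N^2\,N^{-1/4}\,(N^2|\Lambda|)^{3/4}\,(N|\Lambda|H^{1/3})^{1/4}\le C'|\Lambda|H^{1/12}.$$

Let $N\to\infty$, integrate in $H$, divide by $|\Lambda|$, and let $\Lambda\uparrow\mathbb Z^d$. This proves Proposition 7 with $\gamma=1/12$. ∎

## 6. Proof of Proposition 3

By (13) and Lemma 6, $V_a$ has coexistence exactly when the Ising model with couplings $J^a$ has spontaneous magnetisation. Let $N_j(x,y)$ count the $j$-step nearest-neighbour walks from $x$ to $y$. Then

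$$J^a_{xy}=\rho^{-4}\sum_jq^j(\alpha+2dq)^{-j-1}N_j(x,y).$$

It follows that

$$J^a_{0,e_1}\ge\frac{\rho^{-4}q}{(\alpha+2dq)^2},\qquad\sum_{y\ne0}J^a_{0y}\le\frac{2dq\rho^{-4}}{\alpha(\alpha+2dq)}.$$

By GKS, there is magnetisation if the first bound exceeds $\beta_d$. By Dobrushin's criterion, there is none if the second is below $1$. This gives the bounds on $a_c$.

Now let $a>a'>a_c$. The expansion shows that $J^a\le(1-\varepsilon)J^{a'}$ for some $\varepsilon>0$. Ising models with summable, translation-invariant ferromagnetic couplings have finite susceptibility below the critical inverse temperature [ABF]. By (13), $\sum_xG_a(x)<\infty$.

For the zero-field system in $\Lambda_L$, define $c_z\ge0$ by

$$\sum_yb_y^\zeta\langle\sigma_0\sigma_y\rangle=\sum_zc_z\zeta_z.$$

Fix $L$ so large that $\sum_zc_z<1$. Letting $f\to0$ in DSS shows that covariances are largest in zero field. So the function $\zeta\mapsto\sum_zc_z\zeta_z-m_0^{\Lambda_L}(b^\zeta)$ is odd and increasing. By FKG, it has nonnegative mean in any system with nonnegative field.

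In $\Lambda_n$ with field $b$, this gives the Simon–Lieb inequality

$$m_x\le\sum_zc_zm_{x+z}\qquad\text{whenever }x+\Lambda_{L+1}\subset\Lambda_n.$$

Iterating, $\theta_n(a)\le Ce^{-cn}$. The estimate (5) completes the proof. ∎
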